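\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\quad}

\title{Mean ergodic theorems for boundary representations\\ of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a closed surface of genus $g\ge2$. We average the boundary representation of $\Mod(S)$ over full Teichm\"uller balls. Tested on $L^p\times L^r$, the averages converge when $(1/p,1/r)$ lies in an explicit quadrilateral. They diverge outside its closure, and also at the vertex $p=r=2$. After a set of density zero is deleted from the group, they converge on $L^2$ in the strong operator topology. We also find the asymptotics of the Harish-Chandra function and the critical integrability exponent of the Thurston volume of flat unit balls.
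\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a closed orientable surface of genus $g\ge 2$, with mapping class group $\Gamma=\Mod(S)$ and Teichm\"uller space $(\T,d)$. Put $h=6g-6$ and $n=h/2$. The group preserves the Thurston measure $\mu$ on the space $\MF$ of measured foliations, and hence a measure class on $\PMF$. A base point $o\in\T$ selects a probability measure $\nu$ in this class. The \emph{boundary representation} $\pi$ is the quasi-regular representation of $\Gamma$ on $L^2(\PMF,\nu)$, and $\Phi(\gamma)=\langle\pi(\gamma)1,1\rangle$ is its \emph{Harish-Chandra function}.

\head{Main results.}
Write $|\gamma|=d(o,\gamma o)$ and $B_R=\{\gamma:|\gamma|\le R\}$, and let $\xi_\gamma\in\PMF$ be the direction of $[o,\gamma o]$. Call a bounded Borel function $f$ on $\PMF$ \emph{admissible} if it is continuous at $\nu$-almost every point. For a finite set $E\subset\Gamma$ put
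\[
M^f_E=\frac1{|E|}\sum_{\gamma\in E}f(\xi_\gamma)\frac{\pi(\gamma)}{\Phi(\gamma)}.
\]
The main theorem of Ma \cite{Ma} states that $M^f_{E_k}$ converges in the weak operator topology to $u\mapsto f\int u\,d\nu$, along a subsequence of specially chosen subsets $E_k$ of annuli. (The functions $f$ in its precise form are admissible.) For lattices in semisimple Lie groups one may average over whole balls \cite{BLP}. Our first theorem says to what extent this is true for $\Gamma$.

\begin{theorem}\label{A}
Let $1\le p,r\le\infty$, and let $r'$ be the conjugate exponent of $r$.
\begin{itemize}
\item[(a)] Suppose that
\begin{equation}\label{range}
\frac1p+\frac{2h-5}{r}<h-2\qquad\text{and}\qquad\frac{2h-5}{p}+\frac1r<h-2.
\end{equation}
Then $M^f_{B_R}u\to f\int u\,d\nu$ in the norm of $L^{r'}$ as $R\to\infty$, for every $u\in L^p$ and every admissible $f$.
\item[(b)] If one of the left-hand sides in \eqref{range} exceeds $h-2$, then $\langle M^1_{B_R}u,v\rangle$ is unbounded for some nonnegative $u\in L^p$ and $v\in L^r$.
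\item[(c)] The conclusion of (b) also holds for $p=r=2$. In fact $\|M^1_{B_R}\|_{L^2\to L^2}\ge cR^{g-1}$.
\end{itemize}
\end{theorem}

In particular the ball averages of $u$ converge in $L^2$ whenever $u\in L^p$ for some $p>2$, and this cannot be extended to $p=2$. The only pairs $(1/p,1/r)$ that we leave undecided lie on the two sides of the quadrilateral \eqref{range} that meet at $(\frac12,\frac12)$. The failure on $L^2$ is caused by a negligible part of the group.

\begin{theorem}\label{B}
There is a set $\G\subset\Gamma$ with $|\G\cap B_R|/|B_R|\to1$ such that
\[
\Big\|M^f_{\G\cap B_R}u-f\int u\,d\nu\Big\|_2\longrightarrow0
\]
for every $u\in L^2$ and every admissible $f$. In particular $\pi$ is irreducible.
\end{theorem}

Thus weak convergence becomes strong convergence, and no subsequence is needed. Since $|B_R|\sim Ke^{hR}$ for a constant $K$, both convergence statements pass to annuli of any fixed width by subtraction.

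The proofs are governed by one function on the moduli space of unit-area quadratic differentials. If $q$ has horizontal and vertical foliations $\zeta$ and $\xi$, put
\[
V(q)=\mu\{\eta:\ i(\eta,\zeta)\le1,\ i(\eta,\xi)\le1\}.
\]
Here $\mu$ gives mass one to the unit ball of extremal length. Let $\m$ be the Masur--Veech probability measure, and put $\overline V=\int V\,d\m$.

\begin{theorem}\label{C}
Let $\beta_g=2+\frac1{6g-9}$. Then $V\in L^\beta(\m)$ for $\beta<\beta_g$, and $V\notin L^\beta(\m)$ for $\beta>\beta_g$.
\end{theorem}

\begin{theorem}\label{D}
Every $\gamma\in\Gamma$ satisfies $\Phi(\gamma)\ge(1+n|\gamma|)e^{-n|\gamma|}$. Moreover, with $\widetilde\Phi(\gamma)=n\overline V(1+|\gamma|)e^{-n|\gamma|}$,
\[
\frac1{|B_R|}\sum_{\gamma\in B_R}\Big|\frac{\Phi(\gamma)}{\widetilde\Phi(\gamma)}-1\Big|\longrightarrow0 .
\]
\end{theorem}

The lower bound in \cite{Ma} concerns only the sets $E_k$ and has a $\log\log$ loss. No matching upper bound holds on all of $\Gamma$: the powers of a Dehn twist have $\Phi(\gamma)\ge ce^{-|\gamma|}$.

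\head{Historical remarks.}
Ergodic theorems of this kind begin with Bader and Muchnik \cite{BM}. They were extended by Garncarek \cite{Gar}, Boyer \cite{Boy}, and Boyer, Link and Pittet \cite{BLP}. Bendikov, Boyer and Pittet \cite{BBP} found a gap between continuous and $L^2$ vectors, similar to the one in Theorem \ref{A}, for Schur orthogonality on nonuniform lattices of rank one. Up to a bounded factor, $V$ is the volume function of Su and Zhang \cite{SZ}, who proved that it is in $L^\beta$ for $\beta<1$. Its hyperbolic and combinatorial analogues are studied in \cite{AA} and \cite{BCDGW}.

From \cite{Ma} we take two ideas: to estimate $\Phi$ through intersection numbers, and to use the thin triangles of Dowdall, Duchin and Masur \cite{DDM}. We do not use the estimates of \cite{Ma}. They rest on a bound $\nu\{i(\cdot,\xi)\le s\}\le Cs^{h/2}$ with one constant for a dense set of $\xi$. Such a bound would pass by continuity to a simple closed curve, for which the left side has order $s$. Our proofs, including that of irreducibility, are independent of it.

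\head{Strategy of the proof.}
We first bound both $\Phi$ and the ball sums of $\pi(\gamma)1$ by Birkhoff integrals of $V$ along the Teichm\"uller flow. Together with Theorem \ref{C}, this gives convergence on continuous functions and bounds from $L^\infty$ to $L^\beta$. Next we show that a ball of radius $R$ has norm $e^{(n+o(1))R}$ in the regular representation. This controls the effect of excursions into the thin part in a Haagerup-type argument, and yields the bounds near $L^2$. The counterexamples come from stabilizers of multicurves.

\section{Teichm\"uller theory and the boundary representation}

\head{Notations.}
The positive constants $c,C$ depend only on $S$, $o$ and parameters already fixed, and they may change from line to line. We put $\A_R=B_R\setminus B_{R-1}$ and write $\T_D$ for the closed $D$-neighborhood of $\Gamma o$. For a finite subset $E$ of a group, $\|E\|_\reg$ is the norm of $\sum_{\gamma\in E}\gamma$ in the regular representation. When $\gamma o=o$, the direction $\xi_\gamma$ is arbitrary.

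\head{Extremal length.}
Let $\ell_x=\sqrt{\mathrm{Ext}_x}$. Kerckhoff's formula \cite{Ker} and Minsky's inequality \cite{Min93} read
\begin{equation}\label{KM}
e^{d(x,y)}=\sup_{\eta\neq0}\frac{\ell_x(\eta)}{\ell_y(\eta)},\qquad i(\xi,\eta)\le\ell_x(\xi)\ell_x(\eta).
\end{equation}
We use them without comment. The number $\mu\{\ell_x\le1\}$ does not depend on $x$ (Dumas and Mirzakhani, see \cite{Dum}), and we have normalized it to be $1$. We identify $\PMF$ with $\{\ell_o=1\}$, so that $\nu$ is the cone measure of $\mu$. Functions on $\PMF$ are extended to $\MF\setminus\{0\}$ by scale invariance. For $\xi\in\PMF$,
\[
\pi(\gamma)u(\xi)=\ell_{\gamma o}(\xi)^{-n}u(\gamma^{-1}\xi).
\]
Almost every $\xi$ is uniquely ergodic, and for such $\xi$ the equation $i(\xi,\eta)=0$ forces $\eta\in\R_{\ge0}\xi$.

\head{Quadratic differentials.}
Nonzero quadratic differentials correspond homeomorphically to filling pairs $q=(\zeta,\xi)$ of measured foliations \cite{GM}, and $\Gamma$ acts properly on them. The area of $q$ is $i(\zeta,\xi)$. We denote its foot point by $x(q)\in\T$ and put $i_q=i(\zeta,\cdot)+i(\xi,\cdot)$. The Teichm\"uller flow is $g_tq=(e^{-t}\zeta,e^t\xi)$. If $q$ has unit area, then $\ell_{x(q)}(\zeta)=\ell_{x(q)}(\xi)=1$. For $\xi\in\PMF$ let $\bar\xi\in\PMF$ be the foliation with $x(\bar\xi,\xi)=o$. The ray from $o$ to $\xi$ is then $t\mapsto x(g_t(\bar\xi,\xi))$, and
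\begin{equation}\label{low}
\ell_{\gamma o}(\xi_\gamma)=e^{-|\gamma|},\qquad \ell_{\gamma o}\ge e^{|\gamma|}\,i(\xi_\gamma,\cdot).
\end{equation}
The measure $\m$ is obtained from $\mu\times\mu$ on $\{0<i\le1\}/\Gamma$ by rescaling to unit area. The flow is mixing for $\m$. See \cite{ABEM} for these facts. The formula for $V$ makes sense for every filling pair, and it is homogeneous of degree $-h$.

\head{Quoted results.}
\begin{itemize}
\item[(T1)] \cite[Theorems 1.2 and 2.10]{ABEM}. We have $|B_R|\sim Ke^{hR}$, and the pairs $(\xi_\gamma,\xi_{\gamma^{-1}})$ with $\gamma\in B_R$ equidistribute to $\nu\times\nu$.
\item[(T2)] \cite[Theorem A]{DDM}. For each $D$ there are $l,D'$ with the following property. A subsegment of $[x,y]$ of length at least $l$, at least half of which lies in $\T_D$, comes within $D'$ of $[x,z]\cup[y,z]$ for every $z\in\T$.
\item[(T3)] \cite[\S6]{Min96}. For a multicurve $\Delta$, Fenchel--Nielsen coordinates give a map $\Pi:\T\to\prod_Y\T(Y)\times(\mathbb H^2)^\Delta$. Here $Y$ runs over the components of $S\setminus\Delta$, the planes have curvature $-4$, and the product has the sup metric. On the region where all curves of $\Delta$ are short, $\Pi$ changes distances by a bounded additive amount, and it changes extremal lengths of curves in $Y$ by a bounded factor.
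\item[(T4)] \cite{BeM}. If $Y$ has finite type and $E\subset\Mod(Y)$ consists of elements of word length at most $w$, then $\|E\|_\reg\le C(1+w)^C|E|^{1/2}$. By the distance formulas of \cite{MM,Raf}, an element that moves a fixed base point of $\T(Y)$ by at most $D$ has word length at most $Ce^{CD}$.
\item[(T5)] \cite[\S2.3]{Ath}. The principal stratum carries a proper continuous function $W\ge0$ that is distorted by a bounded factor under bounded elements of $SL_2(\R)$. For all large $\tau$ it satisfies $\frac1{2\pi}\int W(g_\tau r_\vartheta q)\,d\vartheta\le Ce^{-\tau/2}W(q)+b(\tau)$.
\item[(T6)] The action on $(\PMF,\nu)$ is amenable \cite[Proposition 8.1]{Ham}, and hence so is the action on $(\MF,\mu)$. By \cite{Kuhn}, $\sum_{\gamma\in E}\gamma$ has norm at most $\|E\|_\reg$ on both $L^2$ spaces.
\end{itemize}
We may take $z$ in (T2), or an endpoint of $[x,y]$, to be a uniquely ergodic point $\xi\in\PMF$. Indeed, let $z$ tend to infinity along a ray to $\xi$, and let $\eta_z$ be the direction from a fixed point to $z$. Then $i(\eta_z,\xi)\le\ell_z(\eta_z)\ell_z(\xi)\to0$, so the segments to $z$ converge to the ray to $\xi$.

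\head{Dehn--Thurston coordinates.}
A pants decomposition $P=\{\alpha_1,\dots,\alpha_n\}$ gives homogeneous coordinates $(m_j,t_j)\in\R^2/\pm1$ on $\MF$, with $m_j=i(\cdot,\alpha_j)\ge0$ \cite{PH}. In them $\mu$ is a multiple of Lebesgue measure, and the Dehn twist $T_j$ adds $m_j$ to $t_j$. For fixed $P$, the function $\ell_o$ is comparable to the sup norm of the coordinates. We write $j\sim k$ if $\alpha_j$ and $\alpha_k$ bound a common pair of pants, allowing $j=k$.

\section{Shadow lemmas and large deviations}

\subsection{Shadow lemmas}

\begin{lemma}\label{thick}
Let $q=(\zeta,\xi)$ have unit area, with $x(q)\in\T_D$. If $\ell_y(\zeta),\ell_y(\xi)\le\kappa$, then $d(x(q),y)\le C_D+\log\kappa$.
\end{lemma}
\begin{proof}
By cocompactness, $\ell_{x(q)}\le C_D'\,i_q\le2\kappa C_D'\,\ell_y$.
\end{proof}

By compactness there is $c_0>0$ with $i_{(\bar\xi,\xi)}\ge c_0\ell_o$ for all $\xi\in\PMF$. For $\eps\le\min(c_0,1)/8$ put
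\[
O_\eps(\xi)=\{\eta:\ \ell_o(\eta)\le1,\ |i(\eta,\cdot)-i(\xi,\cdot)|\le\eps\ell_o\}.
\]
By continuity and compactness, $\mu(O_\eps(\xi))\ge c_\eps>0$ for all $\xi\in\PMF$.

\begin{lemma}\label{cover}
Every $E\subset\Gamma$ satisfies $|E|\le C\mu\big(\bigcup_{\gamma\in E}\{\ell_{\gamma o}\le1\}\big)$.
\end{lemma}
\begin{proof}
Fix $\eps$ and a foliation $\xi\ne0$. Let $\xi'=\gamma^{-1}\xi/\ell_{\gamma o}(\xi)$ and $O_\gamma=\gamma O_\eps(\overline{\xi'})$. This is a subset of $\{\ell_{\gamma o}\le1\}$ of measure at least $c_\eps$. If $\eta\in O_\gamma$, then $i(\eta,\xi)\asymp\ell_{\gamma o}(\xi)$, and therefore
\[
\ell_{\gamma o}\asymp i(\eta,\cdot)+i(\xi,\cdot)/i(\eta,\xi).
\]
So $\eta$ determines $\gamma o$ up to bounded distance, and the sets $O_\gamma$ have bounded overlap.
\end{proof}

The proof applies equally to a punctured surface $Y$. It shows that at most $Ce^{h_YR}$ elements of $\Mod(Y)$ move a base point by at most $R$, where $h_Y=\dim_\R\T(Y)$.

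Let $q$ have unit area and let $1<\kappa\le2$. We say that $q=(\zeta,\xi)$ \emph{$\kappa$-tracks} $\gamma$ if $\ell_o(\zeta)\le\kappa$ and $\ell_{\gamma o}(\xi)\le\kappa e^{-|\gamma|}$. We say that $q$ \emph{tracks} $\xi\in\PMF$ if $q=(\zeta,s\xi)$ with $\ell_o(\zeta)\le2$ and $s\le2$.

\begin{lemma}\label{track}
Let $F\ge0$ be a Borel function on the moduli space of unit-area differentials.
\begin{itemize}
\item[(a)] If $G(\gamma)\le F(q)$ whenever $q$ $\kappa$-tracks $\gamma$, then $\sum_{\gamma\in\A_R}G(\gamma)\le C_\kappa e^{hR}\int F\,d\m$.
\item[(b)] If $G(\xi)\le F(q)$ whenever $q$ tracks $\xi$, then $\int G\,d\nu\le C\int F\,d\m$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the compact set of pairs $q=(\zeta,\xi)$ with $\ell_o(\zeta),\ell_o(\xi)\le1$ and $i_q\ge c_0\ell_o/2$. Write $\hat q$ for $q$ rescaled to unit area. Then $\int_{\mathcal K}F(\hat q)\,d(\mu\times\mu)\le C\int F\,d\m$.

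For (a), consider the set
\[
Q_\gamma=O_\eps(\bar\xi_\gamma)\times e^{-|\gamma|}\gamma\,O_\eps(e^{|\gamma|}\gamma^{-1}\xi_\gamma),
\]
whose measure is at least $c_\eps^2e^{-hR}$. Its second factor lies in $O_\eps(\xi_\gamma)$, because $e^{-|\gamma|}\ell_{\gamma o}\le\ell_o$. Hence $Q_\gamma\subset\mathcal K$, and its elements have area at least $1-2\eps$. So $\hat q$ $\kappa$-tracks $\gamma$ for every $q\in Q_\gamma$, once $\eps$ is small. Exchanging the two ends gives $g_{|\gamma|}Q_\gamma\subset\gamma\mathcal K$. By properness, the sets $Q_\gamma$ with $\gamma\in\A_R$ have bounded overlap, and (a) follows.

For (b), integrate over the pairs $(\zeta,s\xi)\in\mathcal K$ with $\zeta\in O_\eps(\bar\xi)$ and $1-\eps\le s\le1$.
\end{proof}

The first part of the next lemma is due to Miyachi \cite{Miy}.

\begin{lemma}\label{limit}
Suppose that $|\gamma_k|\to\infty$ and $\xi_{\gamma_k}\to\eta$, with $\eta$ uniquely ergodic. Then $e^{-|\gamma_k|}\ell_{\gamma_ko}(\xi)\to i(\eta,\xi)$ for every $\xi$. If also $i(\eta,\xi)>0$ and $\xi_{\gamma_k^{-1}}$ tends to a uniquely ergodic $\eta'$, then $\gamma_k^{-1}\xi\to\eta'$ projectively.
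\end{lemma}
\begin{proof}
The lower bound is \eqref{low}. For the upper bound, choose $\lambda_k$ with $\ell_{\gamma_ko}(\lambda_k)=e^{-|\gamma_k|}$ and $i(\lambda_k,\xi)=e^{-|\gamma_k|}\ell_{\gamma_ko}(\xi)$. Then $\ell_o(\lambda_k)\le1$ and $i(\lambda_k,\xi_{\gamma_k})\le e^{-2|\gamma_k|}$. So every limit point of $\lambda_k$ is $s\eta$ with $s\le1$. For the last claim, note that $i(\gamma_k^{-1}\xi,\xi_{\gamma_k^{-1}})\le\ell_o(\xi)e^{-|\gamma_k|}$, whereas $\ell_o(\gamma_k^{-1}\xi)\to\infty$.
\end{proof}

\subsection{Thin intervals}

An interval $I$ with distinct integer endpoints is \emph{$D$-thin} for a parametrized geodesic if the geodesic spends less than half of $I$ in $\T_D$. Segments and rays from $o$ start at time $0$. A thin interval for $\gamma$ means one for $[o,\gamma o]$, contained in $[0,|\gamma|]$.

\begin{lemma}\label{LD}
There are $D_0,\omega,A>0$ such that, for every $I$,
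\begin{align*}
\#\{\gamma\in\A_R: I\text{ is $D_0$-thin for }\gamma\}&\le Ce^{hR-2\omega|I|},\\
\nu\{\xi: I\text{ is $D_0$-thin for the ray to }\xi\}&\le Ce^{-2\omega|I|},
\end{align*}
and such that the set
\[
\G=\Big\{\gamma:\ \sum_{I\ D_0\text{-thin for }\gamma}e^{\omega|I|}\le A|\gamma|\Big\}
\]
satisfies $|\G\cap B_R|/|B_R|\to1$.
\end{lemma}
\begin{proof}
We first derive an integrated form of Athreya's large deviation estimate. Let $u_s$ be the unstable horocycle flow. For $0\le s\le1$, the matrix $g_\tau u_s$ is a bounded matrix times $g_\tau r_\vartheta$, where $|\tan\vartheta|=s$. So (T5) gives an integer $N=e^{2\tau}$ and a number $b>0$ with
\[
\frac1N\sum_{j=0}^{N-1}W(g_\tau u_{j/N}q)\le\tfrac12W(q)+b .
\]
Iterating this and using the invariance of $\m$ gives $\int\min(W,t)\,d\m\le2b$ for all $t$. Thus $W$ is integrable.

Choose $s\in[0,1]$ uniformly, let $s_k$ be its truncation to $k$ digits in base $N$, and put $W_k=W(g_{k\tau}u_{s_k}q)+20b$. Given the first $k$ digits, the expectation of $W_{k+1}$ is at most $\rho_kW_k$. Here $\rho_k=0.65$ if $W_k>100b$, and $\rho_k=1.05$ otherwise. So $W_k\prod_{j<k}\rho_j^{-1}$ is a supermartingale. Since $0.65\cdot1.05<1$, the probability that $W_j>100b$ for at least $k/2-1$ indices $j<k$ is at most $CW_0e^{-ck}$. When $W_j\le100b$, the orbit $g_tu_sq$ stays in a fixed compact set for $j\tau\le t\le(j+1)\tau$. Integrating over $q$, we obtain $D$ and $\omega$ such that
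\begin{equation}\label{LDm}
\m\{q:\ I\text{ is $D$-thin for }t\mapsto x(g_tq)\}\le Ce^{-2\omega|I|}.
\end{equation}

Suppose that $q$ $2$-tracks $\gamma$, or tracks $\xi$, and let $x_t$ be the corresponding segment or ray from $o$. Both foliations of $g_tq$ have $\ell_{x_t}\le2$. By Lemma \ref{thick} there is $D_0$ such that $x(g_tq)\in\T_D$ implies $x_t\in\T_{D_0}$. The two inequalities now follow from \eqref{LDm} and Lemma \ref{track}.

Finally, let $F(q)$ be the sum of $e^{\omega L}$ over those $L$ for which $[0,L]$ is $D$-thin for $q$. It is integrable by \eqref{LDm}. If $q$ $2$-tracks $\gamma\in\A_R$, the sum defining $\G$ is at most $\sum_{0\le t<R}F(g_tq)$, with $t$ an integer. Take $A>\int F\,d\m$. The ergodic theorem and Lemma \ref{track}(a) give $|\A_R\setminus\G|=o(e^{hR})$.
\end{proof}

\section{Harish-Chandra estimates}

\subsection{Reduction to Thurston volumes}

For $R\in\R$ put $X_s(\gamma)=\{\ell_o\le e^s,\ \ell_{\gamma o}\le e^{R-s}\}\subset\MF$. For nonnegative functions $u,v$ on $\PMF$,
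\begin{equation}\label{coef}
\langle\pi(\gamma)u,v\rangle=ne^{-nR}\int_\R\int_{X_s(\gamma)}u(\gamma^{-1}\eta)v(\eta)\,d\mu(\eta)\,ds .
\end{equation}
Indeed, in polar coordinates this is the identity $n\int_\R\min(e^s,e^{R-s}/l)^{2n}ds=e^{nR}l^{-n}$.

Take $R=|\gamma|$. For $s<0$ we have $X_s=\{\ell_o\le e^s\}$, and symmetrically for $s>R$. Hence
\begin{equation}\label{HC}
e^{n|\gamma|}\Phi(\gamma)=1+n\int_0^{|\gamma|}\mu(X_s(\gamma))\,ds .
\end{equation}
If $x_s$ is the point of $[o,\gamma o]$ at time $s$, then $X_s\supset\{\ell_{x_s}\le1\}$, so $\mu(X_s)\ge1$. This proves the lower bound in Theorem \ref{D}. Put
\[
G^f_R=\frac1{Re^{nR}}\sum_{\gamma\in B_R}f(\xi_\gamma)\pi(\gamma),\qquad G_R=G^1_R\qquad(R\ge1).
\]
Since $e^x/(1+x)$ increases for $x\ge0$, the lower bound gives the pointwise inequality
\begin{equation}\label{dom}
|M^f_{B_R}u|\le C\|f\|_\infty\,G_R|u| .
\end{equation}

\begin{proposition}\label{Linf}
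For $1\le\beta<\infty$ we have $\sup_R\|G_R1\|_\beta\le C(1+\|V\|_{L^\beta(\m)})$.
\end{proposition}
\begin{proof}
For $l>0$ define
\begin{equation}\label{weight}
w_R(l)=h\int_0^R 1_{\{l\le e^{R-2t}\}}\,e^{-n(R-2t)}\,dt .
\end{equation}
Then $w_R(l)\le l^{-n}$ always, and $w_R(l)=l^{-n}-e^{-nR}$ for $e^{-R}\le l\le e^R$. Let $q$ track $\xi\in\PMF$. By Lemma \ref{cover},
\[
\#\{\gamma\in B_R:\ell_{\gamma o}(\xi)\le e^{R-2t}\}\le C\mu\{\ell_o\le e^R,\ i(\cdot,\xi)\le e^{R-2t}\}\le Ce^{h(R-t)}V(g_tq).
\]
Therefore $G_R1(\xi)\le C+\frac CR\int_0^RV(g_tq)\,dt$. Apply Lemma \ref{track}(b) to the $\beta$-th power.
\end{proof}

\subsection{Integrability of $V$}

\begin{lemma}\label{DT}
Let $\eta,\eta'$ have coordinates $(m_j,t_j)$ and $(m_j',t_j')$, and put $N=\sum_{j\sim k}m_jm_k'$. Then
\[
\text{\rm(i)}\ \ \Big|i(\eta,\eta')-\sum_j|m_jt_j'-m_j't_j|\Big|\le CN,\qquad
\text{\rm(ii)}\ \ N\le C\Big(i(\eta,\eta')+\sum_jm_jm_j'\Big).
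\]
\end{lemma}
\begin{proof}
By homogeneity and continuity we may take multicurves with all $m_j,m_j'>0$. In standard position, an arc of $\eta$ and an arc of $\eta'$ cross at most $C$ times in a pair of pants. They cross at most $|t_j/m_j-t_j'/m_j'|+C$ times in the annulus around $\alpha_j$. This gives the upper bound on $i(\eta,\eta')$ in (i).

Now let $k_j$ be an integer nearest to $t_j/m_j-t_j'/m_j'$, and put $\eta''=\prod T_j^{-k_j}\eta$. The upper bound gives $i(\eta'',\eta')\le CN$. Ivanov's inequality \cite[Lemma 4.2]{Iva} states that
\[
i(\eta,\eta')\ge\sum_j(|k_j|-2)m_jm_j'-i(\eta'',\eta'),
\]
which gives the lower bound.

For (ii), use hyperbolic geodesic representatives. Two essential arcs in a pair of pants either end on a common boundary component or cross. Count the pairs formed by an arc of $\eta$ and an arc of $\eta'$ in the same pair of pants.
\end{proof}

The next statement is a collar lemma for flat metrics, in the spirit of \cite{RafTT}.

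\begin{lemma}\label{collar}
If $\alpha$ is the core of an embedded annulus of modulus at least $c_1$ in $x(q)$, then $i(\eta,\alpha)\,i_q(\alpha)\le C\,i_q(\eta)$ for all $\eta$. The constant depends only on $g$ and $c_1$.
\end{lemma}
\begin{proof}
The flat length of a curve is comparable to $i_q$. A flat ball of radius $s$ has area at most $Cs^2$, since each of its points is reached by a straight segment from the center or from a zero of $q$.

Let $a$ be the flat length of $\alpha$. Suppose that an arc of flat length $l<a$ crosses the annulus, and let $z$ be a point of this arc. Consider the conformal metric equal to $|q|^{1/2}/(l+\mathrm{dist}(z,\cdot))$ on the ball of radius $2a$ about $z$, and to zero elsewhere. Its area is at most $C(1+\log(a/l))$. Every core curve of the annulus meets the arc and has flat length at least $a$. So its length in the new metric is at least $\int_0^a ds/(2l+s)=\log(1+a/2l)$. The core curves have extremal length at most $1/c_1$, whence $a\le Cl$.

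A curve $\eta$ crosses the annulus at least $i(\eta,\alpha)$ times. This proves the lemma for curves, and the general case follows by continuity.
\end{proof}

\begin{proposition}\label{int}
If $2<\beta<\beta_g=2+\frac1{2n-3}$, then $V\in L^\beta(\m)$.
\end{proposition}
\begin{proof}
We integrate over pairs $q=(\zeta,\xi)$ of area in $[\frac12,1]$, modulo $\Gamma$. By Bers' theorem and the hyperbolic collar lemma, $x(q)$ has a pants decomposition all of whose curves satisfy Lemma \ref{collar} with a uniform $c_1$. There are finitely many pants decompositions modulo $\Gamma$. So we fix one, $P$, and integrate over the pairs for which $P$ has this property, modulo the twists $T_j$. Put
\[
v_j=(m_j(\zeta),m_j(\xi)),\quad w_j=(t_j(\zeta),t_j(\xi)),\quad a_j=|v_j|,\quad b_j=\mathrm{dist}(w_j,\R v_j)+\sum_{k\sim j}a_k .
\]

Let $\eta=(m_j,t_j)$ satisfy $i_q(\eta)\le2$. Lemma \ref{collar} gives $m_ja_j\le C$. Lemma \ref{DT}(ii) then gives $m_ja_k\le C$ for $j\sim k$, and Lemma \ref{DT}(i) gives $|m_jw_j-t_jv_j|\le C$. Thus $m_j\le C/b_j$, and for given $m_j$ the twist $t_j$ lies in an interval of length $C/a_j$. Therefore
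\[
V(q)\le C\prod_j(a_jb_j)^{-1}.
\]
Applying Lemma \ref{DT}(i) to $\zeta$ and $\xi$ gives $\frac12\le C\sum_ja_jb_j$.

Round $a_j,b_j$ down to powers of two $\hat a_j,\hat b_j$. The twist $T_j$ translates $w_j$ by $v_j$. So, modulo twists, the pairs with given $(\hat a_j,\hat b_j)_j$ have measure at most $C\prod\hat a_j^3\hat b_j$. Write $\hat a_j\hat b_j=2^{-x_j}$ and $\hat a_j/\hat b_j=2^{-y_j}$. It remains to bound
\begin{equation}\label{sum}
\sum 2^{(\beta-2)\sum_jx_j-\sum_jy_j}
\end{equation}
over the integer vectors $x,y$ that occur. They satisfy $\min_jx_j\le C$. Since $\hat b_j\ge\hat a_k$ for $j\sim k$, they also satisfy
\[
y_j\ge0,\qquad x_j-x_k\le y_j+y_k\quad(j\sim k).
\]
Let $x_{j_0}$ be the least entry of $x$, and put $|y|=\sum y_j$. Join $j_0$ to each $j\ne j_0$ by a simple path in the connected graph defined by $\sim$, and add up the inequalities along all these paths. The term $y_{j_0}$ occurs $n-1$ times. Any other $y_k$ occurs once as an endpoint and at most twice on each of the other $n-2$ paths. Hence
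\[
\sum_jx_j\le nx_{j_0}+(2n-3)|y| .
\]
Given $j_0$, $x_{j_0}$ and $y$, there are at most $(1+2|y|)^n$ choices for $x$. So \eqref{sum} converges when $\beta>2$ and $(\beta-2)(2n-3)<1$.
\end{proof}

\subsection{Asymptotics}

\begin{proposition}\label{point}
If $u$ is continuous and $f$ is admissible, then $G^f_Ru\to hK\overline V f\int u\,d\nu$ almost everywhere and in $L^1$.
\end{proposition}
\begin{proof}
By Propositions \ref{Linf} and \ref{int}, the functions $G^f_Ru$ are bounded in $L^2$. So it is enough to prove almost everywhere convergence, and we may assume $u\ge0$.

\emph{Step 1: an orbit count.} This step is of the kind considered by Mirzakhani \cite{Mir}. For $q=(\zeta,\xi)$ define the $\Gamma$-invariant function
\[
\varphi_T(q)=e^{-hT}\sum_{\gamma:\ \ell_{\gamma o}(\zeta),\,\ell_{\gamma o}(\xi)\le e^T}u(\gamma^{-1}\xi).
\]
Lemma \ref{cover} gives $\varphi_T\le C\|u\|_\infty V$. Since $\ell_o\le C_qi_q$, only elements with $|\gamma|\le T+C'_q$ occur in the sum. By (T1), the measures
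\[
e^{-hT}\sum_\gamma\delta_{(e^{|\gamma|-T}\xi_\gamma,\ \xi_{\gamma^{-1}})}
\]
converge vaguely to $K\mu\times\nu$ on $\MF\times\PMF$. Suppose that a sequence of these atoms converges to a generic point $(\eta,\eta')$ as $T\to\infty$. By Lemma \ref{limit}, the corresponding summands converge to $u(\eta')$ if $\max(i(\eta,\zeta),i(\eta,\xi))<1$, and to $0$ if this maximum exceeds $1$. The extended continuous mapping theorem gives
\[
\varphi_T(q)\longrightarrow\varphi(q):=KV(q)\int u\,d\nu .
\]

\emph{Step 2: averaging along the flow.} We use Maker's argument. By dominated convergence, $\sup_{T\ge T_0}|\varphi_T-\varphi|$ tends to $0$ in $L^1(\m)$ as $T_0\to\infty$. Apply Birkhoff's theorem to these functions, for integer $T_0$, and to $V$. The times $t>R-T_0$ contribute $o(R)$, so for almost every $q$
\begin{equation}\label{maker}
\frac1R\int_0^R\varphi_{R-t}(g_tq)\,dt\longrightarrow K\overline V\int u\,d\nu .
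\end{equation}
By Fubini's theorem and flow invariance, almost every $\xi\in\PMF$ belongs to a unit-area pair $q=(\zeta,\xi)$ satisfying \eqref{maker}. Fix such a pair, with $\xi$ uniquely ergodic and a continuity point of $f$. With $w_R$ as in \eqref{weight},
\[
H_R:=\sum_{\gamma:\ \ell_{\gamma o}(\zeta)\le e^R}u(\gamma^{-1}\xi)\,w_R(\ell_{\gamma o}(\xi))=he^{nR}\int_0^R\varphi_{R-t}(g_tq)\,dt .
\]

\emph{Step 3: comparison with balls.} Let $\eps>0$. Since $i(\xi,\zeta)=1$, Lemma \ref{limit} gives a neighborhood $U$ of $\xi$ such that $\big|\log\ell_{\gamma o}(\zeta)-|\gamma|\big|\le\eps$ for all but finitely many $\gamma$ with $\xi_\gamma\in U$. If $\xi_\gamma\notin U$, then $\ell_{\gamma o}(\xi)\ge ce^{|\gamma|}$ by \eqref{low}. These elements therefore contribute $O(e^{nR})$ to $H_R$ and to $\sum_{B_R}\pi(\gamma)u(\xi)$. It follows that
\[
H_{R-\eps}-O(e^{nR})\le\sum_{\gamma\in B_R}\pi(\gamma)u(\xi)\le H_{R+\eps}+O(e^{nR}).
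\]
Letting $\eps\to0$ proves the case $f=1$. As $U$ can be taken arbitrarily small, inserting $f(\xi_\gamma)$ multiplies the limit by $f(\xi)$.
\end{proof}

Let $\widetilde M^f_R$ be $M^f_{B_R}$ with $\Phi$ replaced by $\widetilde\Phi$. Summation by parts in Proposition \ref{point}, together with $|B_R|\sim Ke^{hR}$, gives
\begin{equation}\label{tilde}
\widetilde M^f_Ru\to f\int u\,d\nu\quad\text{in }L^1\qquad(u\text{ continuous}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}]
The lower bound was proved after \eqref{HC}. Integrating \eqref{tilde} with $f=u=1$ shows that the mean of $\Phi/\widetilde\Phi$ over $B_R$ tends to $1$. It remains to show that the mean of $(\Phi/\widetilde\Phi-1)^+$ tends to $0$.

If $q$ $\kappa$-tracks $\gamma\in\A_R$, then the sets in \eqref{HC} satisfy $\mu(X_s(\gamma))\le\kappa^hV(g_sq)$. Hence
\[
\Big(\frac{\Phi(\gamma)}{\widetilde\Phi(\gamma)}-\kappa^h\Big)^+\le\frac CR+\kappa^h\Big|\frac1{R\overline V}\int_0^RV(g_sq)\,ds-1\Big| .
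\]
The right side tends to $0$ in $L^1(\m)$. Apply Lemma \ref{track}(a), sum over the annuli, and let $\kappa\to1$.
\end{proof}

\section{Ergodicity of the boundary representation}

\subsection{Main theorems}

The remaining ingredient is the following bound, proved in \S\ref{ub}.

\begin{proposition}\label{bil}
Let $u,v\ge0$, $R\ge1$ and $r>2$. Then
\[
\text{\rm(a)}\ \sum_{\gamma\in B_R}\langle\pi(\gamma)u,v\rangle\le C_rRe^{nR}\|u\|_2\|v\|_r,\qquad
\text{\rm(b)}\ \sum_{\gamma\in\G\cap B_R}\langle\pi(\gamma)u,v\rangle\le CRe^{nR}\|u\|_2\|v\|_2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{A}(a)]
The forms $\langle G_Ru,v\rangle$ are symmetric. By Proposition \ref{bil}(a), they are uniformly bounded on $L^p\times L^r$ when $1/p=\frac12$ and $1/r<\frac12$. By Propositions \ref{Linf} and \ref{int}, the same holds when $1/p=0$ and $1/r<1-1/\beta_g=\frac{h-2}{2h-5}$. The convex hull of these two segments and their reflections is the region \eqref{range}. By interpolation and \eqref{dom}, the operators $M^f_{B_R}:L^p\to L^{r'}$ are uniformly bounded there.

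For continuous $u$,
\[
\|M^f_{B_R}u-\widetilde M^f_Ru\|_1\le\frac{\|f\|_\infty\|u\|_\infty}{|B_R|}\sum_{\gamma\in B_R}\Big|1-\frac{\Phi(\gamma)}{\widetilde\Phi(\gamma)}\Big|\longrightarrow0 .
\]
So $M^f_{B_R}u\to f\int u$ in $L^1$, by \eqref{tilde}. These functions are bounded in $L^\beta$ for some $\beta>r'$, so they converge in $L^{r'}$. Density finishes the proof for $p<\infty$. If $p=\infty$, replace it by a finite exponent that still satisfies \eqref{range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\G$ from Lemma \ref{LD}. Since $\G$ has density one, $\|M^f_{\G\cap B_R}u-M^f_{B_R}u\|_1\to0$ for continuous $u$. Moreover $|M^f_{\G\cap B_R}u|\le CG_R|u|$ is bounded in $L^\beta$ for some $\beta>2$. This gives convergence in $L^2$ for continuous $u$. The lower bound on $\Phi$ and Proposition \ref{bil}(b) show that the operators are uniformly bounded on $L^2$. Hence they converge strongly.

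An operator commuting with $\pi(\Gamma)$ therefore commutes with $u\mapsto f\int u$ for every continuous $f$. Taking $f=1$ shows that it maps $1$ to a constant $\lambda$. It then maps each $f$ to $\lambda f$, so it is scalar.
\end{proof}

\subsection{The norm of a ball}

\begin{proposition}\label{RD}
For every $\eps>0$ we have $\|B_R\|_\reg\le C_\eps e^{(n+\eps)R}$.
\end{proposition}

This is not a direct consequence of (T4), because word length on $B_R$ can be exponentially large in $R$. We combine (T4) with nets and product regions, used as in \cite{EM}.

\begin{proof}
Fix a maximal $1$-separated set $\mathcal N\subset\T$. By the Bers embedding, small balls in $\T$ are uniformly bi-Lipschitz to balls in $h$-dimensional normed spaces. So a ball of radius $D$ contains at most $Ce^{CD}$ points of $\mathcal N$. The \emph{norm} of a relation on a countable set is the $\ell^2$ operator norm of its $0$--$1$ matrix. If a map that is at most $k$-to-one sends one relation into another, then the first norm is at most $k$ times the second.

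Fix $\eps_0$ so small that no curve has $\ell_o\le\eps_0$, curves with $\ell_x\le e\eps_0$ are disjoint, and (T3) applies to them. Call a segment \emph{$D$-tame} if there is a multicurve $\Delta$, possibly empty, such that along the segment the curves of $\Delta$ have $\ell\le\eps_0$ and all other curves have $\ell\ge\eps_0e^{-D}$. Let $\mathcal R_{l,D}$ relate two points of $\mathcal N$ that are within distance $1$ of the two ends of a $D$-tame segment of length at most $l$.

\emph{Step 1: $\|\mathcal R_{l,D}\|\le C(1+l)^Ce^{CD}e^{nl}$.} A point of $\mathcal N$ is involved with at most $2^n$ multicurves, so we may fix $\Delta$. In each factor $\T(Y)$, the projection of the segment has systole at least $ce^{-D}$. By (T3) for $Y$ and Mumford's criterion, it stays within $CD+C$ of a fixed $\Mod(Y)$-orbit. Fix also a cocompact Fuchsian group $\Lambda$. Taking nearest orbit points in all factors maps the relevant points of $\mathcal N$ to $\prod_Y\Mod(Y)\times\Lambda^\Delta$. This map is at most $Ce^{CD}$-to-one.

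For related points, the $\Mod(Y)$-coordinates differ by an element of displacement at most $l+CD+C$. Following the segment in unit steps and using (T4), we see that this element has word length at most $C(1+l)e^{CD}$. There are at most $Ce^{h_Yl+CD}$ such elements. By (T4), they form a set of norm at most $C(1+l)^Ce^{CD}e^{h_Yl/2}$. The $\Lambda$-coordinates differ by an element in a ball with at most $Ce^{2l}$ elements. By rapid decay for $\Lambda$, this ball has norm at most $C(1+l)^Ce^l$. Multiply these bounds and use $\sum h_Y/2+|\Delta|=n$.

\emph{Step 2: cutting a segment into tame pieces.} Let $\gamma\in B_R$. For each curve, consider the maximal intervals of $[o,\gamma o]$ on which it has $\ell<\eps_0$. The total length of all these intervals is at most $nR$. If $N(D)$ of them are longer than $D$, then $\sum_{j\ge0}2^jN(2^j)\le2nR$. So for a given integer $J$ there is $D=2^j$, with $J<j\le2J$, such that $DN(D)\le2nR/J$.

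Cut $[o,\gamma o]$ at the endpoints of the intervals longer than $D$. This gives $k\le k_D:=1+4nR/(JD)$ pieces. Each piece is $D$-tame, because $\log\ell_x(\alpha)$ is $1$-Lipschitz in $x$. Round their lengths up to integers $l_i$, so that $\sum l_i\le R+k$.

A nearest point map $\Gamma\to\mathcal N$ thus sends the relation $|a^{-1}a'|\le R$ into the union of the compositions $\mathcal R_{l_1,D}\circ\dots\circ\mathcal R_{l_k,D}$. By Step 1, $\|\mathcal R_{l,D}\|\le C_\eps e^{CD}e^{(n+2\eps)l}e^{-\eps l}$. Summing over the $l_i$, $k$ and $D$ gives
\[
\|B_R\|_\reg\le C\sum_{D}(C'_\eps e^{CD})^{k_D}\,e^{(n+2\eps)R}.
\]
Take $J$ so large that $2^J\ge\log C'_\eps$. Then $(C'_\eps e^{CD})^{k_D}\le C_Je^{C''R/J}$, with $C''$ independent of $J$ and $\eps$. Finally take $J\ge C''/\eps$.
\end{proof}

\subsection{Uniform boundedness}\label{ub}

Let $\Sh_D(a)$ be the set of directions whose ray from $o$ passes within $D$ of $ao$. As $|a|$ ranges over an interval of length $l$, these sets have multiplicity at most $C(1+l+D)e^{hD}$. The following proof adapts Haagerup's argument for free groups.

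\begin{proof}[Proof of Proposition \ref{bil}]
It suffices to treat $E=\A_R$ in (a) and $E=\G\cap\A_R$ in (b). We must integrate $\pi(\gamma)u(\xi)\,v(\xi)$ over the pairs $(\gamma,\xi)$ with $\gamma\in E$ and $\xi$ uniquely ergodic. Let $x_t$ parametrize $[o,\gamma o]$, and let $\rho$ and $\rho'$ be the rays to $\xi$ from $o$ and from $\gamma o$. ``Near'' will mean within a bounded distance.

\emph{Step 1: the type of a pair.} Cut $[0,|\gamma|]$ into blocks of a fixed large integer length, with a short remainder at the end. By (T2), each block that is not $D_0$-thin is near $\rho$ or near $\rho'$. It is also near $\Gamma o$. Let $t$ be the right end of the last such block that is near $\rho$, or $t=0$ if there is none. Let $t+L$ be the left end of the next block that is not $D_0$-thin, or the end of the last block if there is none. Then:
\begin{itemize}
\item $x_t$ is near $\rho$ and near $\Gamma o$;
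\item $x_{t+L}$ is near $\rho'$ and near $\Gamma o$;
\item either $L=0$, or $[t,t+L]$ is $D_0$-thin for $\gamma$.
\end{itemize}
Call $(t,L)$ the \emph{type} of $(\gamma,\xi)$.

\emph{Step 2: a bound for each type.} Choose $ao$ near $x_t$ and $\gamma bo$ near $x_{t+L}$. Then $\gamma=awb^{-1}$ with $|a|=t+O(1)$, $|w|\le L+C$ and $|b|=R-t-L+O(1)$. Also $\xi\in\Sh_C(a)$ and $\gamma^{-1}\xi\in\Sh_C(b)$. For a measurable set $Z$ put $v_a=v1_{Z\cap\Sh_C(a)}$ and $u_b=u1_{\Sh_C(b)}$. By (T6), the pairs of type $(t,L)$ with $\xi\in Z$ contribute at most
\begin{equation}\label{type}
\sum_{a,w,b}\langle\pi(awb^{-1})u_b,v_a\rangle\le\|B_{L+C}\|_\reg\sum_a\|v_a\|_2\sum_b\|u_b\|_2\le C_\eps e^{\eps L}e^{nR}\|u\|_2\|v1_Z\|_2 .
\end{equation}
In the last step we used Proposition \ref{RD}, the Cauchy--Schwarz inequality, and the bounded multiplicity of the shadows. For any fixed $L_0$, the types with $L<L_0$ thus contribute at most $CRe^{nR}\|u\|_2\|v\|_2$.

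\emph{Step 3: ordinary pairs.} For $s\le t$, both foliations of $g_s(\bar\xi_\gamma,\xi_\gamma)$ have bounded $\ell_{\rho(s)}$, since $x_t$ is near $\rho(t)$. By Lemma \ref{thick} there is $D_1\ge D_0$ such that
\begin{equation}\label{transfer}
s\le t\ \text{ and }\ x_s\in\T_{D_0}\quad\Longrightarrow\quad\rho(s)\in\T_{D_1}.
\end{equation}
Put $\theta=\min(\frac12,\frac\omega{6n})$ and let $L\ge L_0$, with $L_0$ large. Call a pair of type $(t,L)$ \emph{exceptional} if $\rho$ has a $D_1$-thin interval of length at least $\theta L$ inside $[t,t+3L]$. Otherwise call it \emph{ordinary}.

Consider an ordinary pair, and cut $[t,t+3L]$ into blocks for $\rho$, of the fixed length that (T2) requires for $D_1$. Every run of $D_1$-thin blocks is shorter than $\theta L$. Each of the other blocks is near $[o,\gamma o]$ or near $\rho'$. If $\rho(s)$ is near $[o,\gamma o]$, then $\ell_{\gamma o}(\xi)\le Ce^{R-2s}$. On the other hand $\ell_{\gamma o}(\xi)\ge ce^{R-2(t+L)}$, because $\rho'$ passes near $x_{t+L}$. So blocks beyond time $t+L+C$ are not near $[o,\gamma o]$, while $\rho(t)$ is.

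At the transition we find a point $ao$ within $D=\theta L+C$ of each of $[o,\gamma o]$, $\rho$ and $\rho'$, with $t-C\le|a|\le t+3L+C$. Put $b=\gamma^{-1}a$. Then $\xi\in\Sh_D(a)$ and $\gamma^{-1}\xi\in\Sh_D(b)$, and $|b|$ ranges over an interval of length $O(L)$. By Lemma \ref{LD}, at most $Ce^{hR-2\omega L}$ elements $\gamma$ occur, each with at most $CLe^{hD}$ possible $a$. By Cauchy--Schwarz, the ordinary pairs of type $(t,L)$ contribute at most
\[
\sum_{(a,b)}\|u1_{\Sh_D(b)}\|_2\|v1_{\Sh_D(a)}\|_2\le C(Le^{hD})^{3/2}e^{nR-\omega L}\|u\|_2\|v\|_2\le CL^{3/2}e^{-\omega L/2}e^{nR}\|u\|_2\|v\|_2 .
\]
The sum over $t$ and $L$ is at most $CRe^{nR}\|u\|_2\|v\|_2$.

\emph{Step 4: exceptional pairs.} Let $Z_{t,L}$ be the set of $\xi$ that occur in an exceptional pair of type $(t,L)$ with $\gamma\in E$. By \eqref{type} with small $\eps$, it is enough to prove
\begin{equation}\label{goal}
\sum_{0\le t\le R}\|v1_{Z_{t,L}}\|_2\le CRe^{-cL}\|v\|,
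\end{equation}
where $\|v\|=\|v\|_r$ in (a) and $\|v\|=\|v\|_2$ in (b).

In (a), Lemma \ref{LD} gives $\nu(Z_{t,L})\le CL^2e^{-2\omega\theta L}$, and \eqref{goal} follows from H\"older's inequality.

In (b), fix $\xi$ and $L$. Let $t^*$ be the largest $t$ with $\xi\in Z_{t,L}$, and let $\gamma^*\in E$ be a corresponding element. Suppose that $t\le t^*-3L$ and $\xi\in Z_{t,L}$. By \eqref{transfer}, $[t,t+3L]$ contains a $D_0$-thin interval for $\gamma^*$ of length at least $\theta L$. Since $\gamma^*\in\G$, there are at most $ARe^{-\omega\theta L}$ such intervals, and each serves at most $3L+1$ values of $t$. Also $e^{\omega L}\le AR$, since $[t^*,t^*+L]$ is $D_0$-thin for $\gamma^*$. Hence
\[
\sum_t1_{Z_{t,L}}(\xi)\le(3L+1)(1+ARe^{-\omega\theta L})\le CLRe^{-\omega\theta L}.
\]
Now \eqref{goal} follows from Cauchy--Schwarz in $t$.
\end{proof}

\section{Sharpness}

The operators $M^1_{B_R}$ preserve positivity. So for Theorem \ref{A}(b) and (c) it suffices to show that the forms $\langle M^1_{B_R}u,v\rangle$ have unbounded norms. One then sums a series of nonnegative test functions.

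\subsection{Elements with large twisting}

Choose $P$ so that $\alpha_1,\dots,\alpha_g$ lie in disjoint one-holed tori $Y_1,\dots,Y_g$ bounded by curves of $P$. Let $\Delta\subset P$, and let $\phi$ be supported in a component $Y$ of $S\setminus\Delta$. Then $\phi$ changes only the coordinates of the curves inside $Y$ and the twists of the curves of $\partial Y$. The changes depend only on the coordinates inside $Y$ and the numbers $m_j$ of $\partial Y$ \cite{PH}. Moreover,
\begin{equation}\label{shift}
|t_j(\phi\eta)-t_j(\eta)|\le Ce^{|\phi|}m_j(\eta)\qquad(\alpha_j\in\Delta).
\end{equation}
Indeed, up to bounded error, $t_j/m_j$ is the signed twisting number in the annular cover of $\alpha_j$. Up to bounded error, $\phi$ shifts that number by a constant. Testing on one fixed curve shows that the constant is $O(e^{|\phi|})$.

Every $\bar\phi_Y\in\Mod(Y)$ that fixes the punctures and has displacement at most $R$ has a lift $\phi_Y$, supported in $Y$, with $|\phi_Y|\le R+C$. This follows from (T3): correct any lift by boundary twists so that the $\mathbb H^2$-coordinates move by a bounded amount. Fix one such lift for each $\bar\phi_Y$. For a large constant $K_0$, consider the elements
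\begin{equation}\label{fam}
\gamma=\prod_Y\phi_Y\prod_{\alpha_j\in\Delta}T_j^{k_j},\qquad K_0e^R\le k_j\le2K_0e^R .
\end{equation}
The description in coordinates and \eqref{shift} give $|\gamma|\le R+C$. They also give
\[
|t_j(\gamma^{-1}\eta)-t_j(\eta)|\ge e^Rm_j(\eta)\qquad(\alpha_j\in\Delta).
\]
Let $0\le s\le R$ and $\tau=\min(s,R-s)$. For the set $X_s(\gamma)$ of \eqref{coef} we conclude:
\begin{itemize}
\item[($*$)] On $X_s(\gamma)$ we have $m_j\le Ce^{-\tau}$ for $\alpha_j\in\Delta$. When all other coordinates are fixed, the twists $(t_j)_{\alpha_j\in\Delta}$ range in a cube of side $Ce^\tau$.
\end{itemize}
By \eqref{coef} we also have
\begin{equation}\label{up}
\Phi(\gamma)\le Ce^{-nR}\Big(1+\int_0^R\mu(X_s(\gamma))\,ds\Big).
\end{equation}

We identify the foliations in the interior of $Y_j$ with $\R^2/\pm1$, and $\Mod(Y_j)$ with $SL_2(\Z)$. The displacement of $\bar\phi$ is then $\log\|\bar\phi\|$. For every $\eta\in\MF$, the function $\lambda\mapsto i(\eta,\lambda)$ is a seminorm on this plane. For a multicurve it equals $\sum|v\wedge\lambda|$, summed over the slopes $v$ of its pieces in $Y_j$, and the general case follows by continuity.

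\subsection{Failure on $L^2$}

\begin{proof}[Proof of Theorem \ref{A}(c)]
Take $\Delta=\{\alpha_j:j>g\}$. Let $F$ be the set of elements \eqref{fam} with $e^{R-1}<\|\bar\phi_{Y_j}\|\le e^R$ for all $j\le g$.

We claim that $\mu(X_s(\gamma))\le C$ for $\gamma\in F$ and $0\le s\le R$. In the plane of $Y_j$, choose an orthonormal basis $e_1,e_2$ with $|\bar\phi_{Y_j}^{-1}e_2|\le e^{1-R}$. For $\eta\in X_s(\gamma)$, Minsky's inequality gives $i(\eta,e_1)\le Ce^s$ and $i(\eta,e_2)\le Ce^{-s}$. Hence $i(\eta,\lambda)\le C\|\lambda\|_s$, where
\[
\|xe_1+ye_2\|_s^2=e^{2s}x^2+e^{-2s}y^2 .
\]
This form has determinant one. So $\Z^2$ has a basis with $\|\lambda_1\|_s\le\|\lambda_2\|_s$ and $1\le\|\lambda_1\|_s\|\lambda_2\|_s\le2$. Apply a mapping class supported in $Y_j$ that takes $\lambda_1$ to $\alpha_j$, and $\lambda_2$ to the curve with $m_j=1$ and all other coordinates zero. This preserves $\mu$ and property $(*)$. On the image of $X_s(\gamma)$ we have $m_j\le C\|\lambda_1\|_s$. By Lemma \ref{DT}(i) and $(*)$, we also have $|t_j|\le C\|\lambda_2\|_s$. Doing this for every $j\le g$ and using $(*)$ for the remaining coordinates proves the claim. By \eqref{up},
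\[
\Phi(\gamma)\le CRe^{-nR}\qquad(\gamma\in F).
\]

The set $F$ lies in a subgroup that maps to $SL_2(\Z)^g$ with abelian kernel. The quasi-regular representation of this subgroup on $L^2((\R P^1)^g)$ is therefore tempered. The Harish-Chandra function of $SL_2(\R)$ is comparable to $Re^{-R}$ on our matrices, and $|F|\asymp e^{2gR}e^{(n-g)R}$. Testing on the constant function gives
\[
\|F\|_\reg\ge cR^ge^{nR}.
\]
Next, $\|\sum_F\pi(\gamma)\|\ge\|F\|_\reg$. This is Shalom's observation: by positivity, $\langle\pi(\psi)1,1\rangle\ge\psi(\mathrm{id})$ for each convolution power $\psi$ of $1_{F^{-1}}*1_F$. Since $F\subset B_{R+C}$, positivity now gives
\[
\|M^1_{B_{R+C}}\|\ge c\,e^{-hR}\,\frac{R^ge^{nR}}{Re^{-nR}}=cR^{g-1}.\qedhere
\]
\end{proof}

\subsection{Failure outside the quadrilateral}

\begin{proof}[Proof of Theorem \ref{A}(b)]
Take $\Delta=\{\partial Y\}$, where $Y=Y_1$, and let $Z$ be the other side, so that $h_Z=h-4$. Write the coordinates as $(y,m,t,z)$. Here $y\in\R^2$ belongs to $\alpha_1$, the pair $(m,t)$ to $\partial Y$, and $z\in\R^{h-4}$ to $Z$. Let $F$ be the set of elements \eqref{fam} with $e^{R-1}<\|\bar\phi_Y\|\le e^R$ and with $\bar\phi_Z$ of displacement at most $R$.

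The number of such $\bar\phi_Z$ is comparable to $e^{h_ZR}$. The upper bound is Lemma \ref{cover}. For the lower bound, take a filling pair of curves in $Z$. Its orbit has $\asymp e^{h_ZR}$ elements of hyperbolic length at most $e^R$ \cite{Mir,ES}, and by \eqref{KM} they come from elements of displacement at most $R+C$. Hence $|F|\asymp e^{(h-1)R}$.

\emph{An upper bound for $\Phi$.} The elements of $F$ act on the coordinates $(y,m,z)$ and preserve their Lebesgue measure $\bar\mu$. Fix $s\in[0,R]$ and put
\[
\Omega_a=\{m\le Ce^{-\tau},\ |y|,|z|\le Ce^a\}.
\]
By $(*)$ we have $\mu(X_s(\gamma))\le Ce^\tau\bar\mu(\Omega_s\cap\gamma\Omega_{R-s})$. Apply (T6) on $\MF$ to the indicator functions of $\Omega_s\times\{|t|\le N\}$ and $\Omega_{R-s}\times\{|t|\le N\}$, divide by $N$, and let $N\to\infty$. With Proposition \ref{RD} this gives
\[
\sum_{\gamma\in F}\bar\mu(\Omega_s\cap\gamma\Omega_{R-s})\le\|F\|_\reg\,\bar\mu(\Omega_s)^{1/2}\bar\mu(\Omega_{R-s})^{1/2}\le C_\eps e^{(n+\eps)R}e^{-\tau}e^{(n-1)R}.
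\]
By \eqref{up}, at least half of the elements of $F$ satisfy $\Phi(\gamma)\le C_\eps e^{(2\eps-n)R}$.

\emph{Test functions.} Consider the cones
\[
U=\{m\le Ce^{-R}\ell_o\},\qquad U'=\{m,|z|\le Ce^{-2R}\ell_o,\ \ |t|\le Ce^{-R}\ell_o\}.
\]
They satisfy $\nu(U)\le Ce^{-R}$ and $\nu(U')\le Ce^{-(2h-5)R}$. Let
\[
\Omega=\{1\le|y|\le2,\ \ m,|z|\le e^{-R},\ \ |t|\le1\},\qquad \mu(\Omega)\asymp e^{-(h-3)R}.
\]
Write $\gamma\in F$ as $\phi_Y\psi$, where $\psi$ is supported in $Z$ and includes the twist. For $\eta_0\in\Omega$ put $\eta=\phi_Y\eta_0$.

The foliation $\gamma^{-1}\eta=\psi^{-1}\eta_0$ has the same $y$ and $m$ as $\eta_0$. Its $t$ is bounded by \eqref{shift}. Its $z$ is bounded too, since it depends only on the coordinates $(m,z)$ of $\eta_0$ and $|\psi|\le R+C$. So $\ell_{\gamma o}(\eta)\asymp1$ and $\gamma^{-1}\eta\in U$.

The foliation $\eta$ has the same $m$ and $z$ as $\eta_0$, bounded $t$, and $\ell_o(\eta)\le Ce^R$. Choose a unit vector $\lambda$ in the plane of $Y$ with $|\bar\phi_Y^{-1}\lambda|\ge e^{R-1}$, and let $\lambda'$ be the direction of $\bar\phi_Y^{-1}\lambda$. Then
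\[
\ell_o(\eta)\ge c\,i(\eta,\lambda)\ge ce^R\,i(\eta_0,\lambda').
\]
As $R\to\infty$ we have $i(\eta_0,\lambda')=|y\wedge\lambda'|+o(1)$, uniformly on $\Omega$. Hence $\ell_o(\eta)\ge ce^R$ for at least half of the points $\eta_0\in\Omega$, and for these $\eta\in U'$.

Formula \eqref{coef}, with $R+C$ in place of $R$, now gives $\langle\pi(\gamma)1_U,1_{U'}\rangle\ge ce^{-nR}e^{-(h-3)R}$. Summing over the half of $F$ on which $\Phi$ is small, we obtain
\[
\langle M^1_{B_{R+C}}1_U,1_{U'}\rangle\ge c_\eps e^{-(h-2+2\eps)R},\qquad\|1_U\|_p\|1_{U'}\|_r\le Ce^{-(\frac1p+\frac{2h-5}r)R}.
\]
The ratio is unbounded if $\frac1p+\frac{2h-5}r>h-2$ and $\eps$ is small. The other case follows because $M^1_{B_R}$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Integrability for $\beta<\beta_g$ follows from Proposition \ref{int}. If $V$ were in $L^\beta$ for some $\beta>\beta_g$, then Proposition \ref{Linf} and \eqref{dom} would bound $M^1_{B_R}:L^\infty\to L^\beta$ uniformly. This contradicts Theorem \ref{A}(b) with $p=\infty$ and $r'=\beta$.
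\end{proof}

\end{document}
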